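# Voronoi's conjecture for parallelohedra without crossed prisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronoi conjectured in 1908 that every convex polytope that tiles space by translations is an affine image of the Dirichlet–Voronoi cell of a lattice. Ordine proved this when neither a cube nor a triangular prism occurs as a dual 3-cell. We allow both, and prove the conjecture in every dimension unless two dual prisms with different axes share a parallelogram. We also show that in every parallelohedral tiling the star of each face of codimension four has a canonical scaling. Finally, we prove the conjecture for simple and for unconditional parallelohedra. The general conjecture remains open.

## 1. Introduction

A *parallelohedron* is a convex polytope $P\subset\mathbb R^d$ that tiles space by translations. By theorems of Venkov and McMullen [Ven, McM], we may assume that $P=-P$ and that the tiles $P+v$, for $v$ in a lattice $\Lambda$, meet face to face. We call $P$ *Voronoi* if it is an affine image of the Dirichlet–Voronoi cell of a lattice.

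The *dual cell* of a face $E$ of the tiling is $\{v\in\Lambda:E\subset P+v\}$. Its dimension is defined to be the codimension of $E$. From now on, *cell* means dual cell. Edges are 1-cells, and 2-cells are triangles or parallelograms. Delone [Del] proved that every 3-cell is a tetrahedron, an octahedron, a pyramid over a parallelogram, a triangular prism, or a cube. A prism has the form $T+\{0,e\}$ with $T$ a triangle, and $\pm e$ is its *axis*.

**Known results.** $P$ is Voronoi in each of these cases:

- all cells are simplices (Voronoi [Vor]);
- all 2-cells are triangles (Zhitomirskii [Zhi]);
- no 3-cell is a prism or a cube (Ordine [Ord]);
- $P$ is a zonotope (Erdahl [Erd]);
- $d\le4$ (Delone [Del]) or $d=5$ (Garber [Gar]).

There are also global sufficient conditions in terms of the topology of complexes attached to $P$ [GGM, DGM]. To our knowledge, Ordine's theorem of 2005 has remained the strongest local criterion valid in all dimensions. Rybnikov and Zaslavsky [RZ] proposed using gain graphs and binary cycles to attack the conjecture and to simplify Ordine's proof.

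**New results.** Call two prisms *crossed* if they have different axes and a common parallelogram.

**Theorem A.** *If the tiling by $P$ has no crossed prisms, then $P$ is Voronoi.*

In particular, the conjecture holds if there are no prisms, whatever cubes occur. It also holds if all prisms have the same axis.

These classes contain irreducible parallelohedra outside Ordine's class for every $d\ge4$. For examples, stack widely separated, generically shifted layers of a lattice and take the Voronoi cell. Layers of $\mathbb Z^{d-1}$ give cubes and no prisms. Layers of $\mathbb Z\oplus L$, with $L$ generic, give prisms with a single axis.

The base of our induction needs no hypothesis on $P$.

**Theorem B.** *In every parallelohedral tiling, the star of each face of codimension at most four has a canonical scaling.*

Two further classes are settled by shorter arguments.

**Theorem C.** *$P$ is Voronoi in each of the following cases.*

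1. *No 3-cell is a pyramid. This includes every $P$ that is a simple polytope.*
2. *$P$ is unconditional, that is, invariant under all changes of sign of the coordinates in some basis.*

For Theorems A and B we glue scalings of cells by induction on dimension. In dimension four, the obstruction is a linear dependence among parallelograms, which we remove by working modulo 2, in the spirit of [RZ]. In higher dimensions, we remove the obstruction one hyperplane at a time. We do not use Ordine's case of the conjecture, so we also obtain a new proof of it.

## 2. Scalings and local geometry

A *facet vector* is a vector $e$ such that $\{0,e\}$ is an edge. The pair $\pm e$ is a *direction*. Let $\xi_e$ be the linear functional with
$$P\cap(P+e)=P\cap\{\xi_e=\tfrac12\}.$$
Then $\xi_e(e)=1$, and $|\xi_e|\le\frac12$ on $P$.

A *canonical scaling* of a cell, or of the whole tiling, assigns positive weights to its edges so that
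$$\sum_i s_i\,\xi_{t_i}=0$$
for each of its 2-cells. Here $t_i$ are the consecutive side vectors and $s_i$ their weights.

For a triangle, this equation prescribes the ratios of the three weights. For a parallelogram, it says that opposite sides have equal weights. These ratios define a gain graph whose nodes are the edges, and a scaling exists exactly when this graph is balanced. We then call the cell or tiling *balanced*, and we call $\log s$ a *potential*. The components of the gain graph are its *branches*. A potential is unique up to adding a constant on each branch.

We use two known facts.

- $P$ is Voronoi if and only if its tiling is balanced ([Vor, DG]; see [GGM, Lemma 2.2]).
- Cells of dimension at most 3 are balanced. See [GGM, §3] for tetrahedra, octahedra and pyramids; prisms and cubes are products.

The tiling and the gains are invariant under the group $\Gamma$ of maps $x\mapsto\pm x+\lambda$, $\lambda\in\Lambda$. If two tiles meet, the point reflection exchanging them shows that the midpoint of their centres is relatively interior to their common face. In particular, distinct vertices of a cell are incongruent modulo $2\Lambda$.

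**Local coordinates.** To study a $k$-cell $D$ dual to $E$, move the origin into the relative interior of $E$. If $D$ is centrally symmetric, move it to the centre of $D$. Then $D$ is the set of tile centres lying in $P$.

Let $W=\mathbb R^d/\operatorname{lin}E$, and let $C_v\subset W$ be the cone generated by $P+v$. These cones form a complete pointed fan in the $k$-dimensional space $W$. Its faces are the cones $C_A=\bigcap_{v\in A}C_v$ for subcells $A$. We use the same letter for a vector and its image in $W$.

The following elementary facts are close to those in [Dol, Mag].

**Lemma 1.** *Let $v,w\in D$.*

(a) *$v\in\operatorname{int}C_v$, and $v\pm w\in P+v$. In particular, $D$ injects into $W$.*

(b) *If $y_1,\dots,y_r\in P+v$ and a positive combination of them lies in $C_w$, then every $y_i$ lies in $P+w$.*

(c) *The smallest subcell containing $v$ and $w$ is*
$$[v,w]=\{u\in D:v+w\in C_u\}=\{u\in D:v+w-u\in D\}.$$
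*If $v+w=0$ in $W$, then $D=-D$ and $w=-v$.*

(d) *Let $e$ be an edge vector of $D$. Then $\xi_e$ descends to $W$, and*
$$\xi_e(v)=-\tfrac12\iff v+e\in D\iff -e\in P+v .$$
*In that case $C_v\cap C_{v+e}=C_v\cap\ker\xi_e$.*

*Proof.* Part (a) holds because $\pm w\in P$.

For (b), a small multiple of the combination lies in $(P+v)\cap(P+w)$, which is a face of $P+v$. That multiple is a convex combination of $0,y_1,\dots,y_r$ with positive coefficients, so the face contains every $y_i$.

For (c), $[v,w]$ consists of the centres of the tiles containing $m=(v+w)/2$, and it is symmetric about $m$. Conversely, if $u$ and $u'=v+w-u$ lie in $D$, then $m-u=(u'-u)/2\in P$. By (b), $m\in P+u$ if and only if $m\in C_u$.

For (d), each of the three conditions says that $v$ lies in the facet $P\cap(P-e)$. The common facet of $P+v$ and $P+v+e$ contains $E$ and spans $\ker\xi_e$. ∎

**Boxes.** Let $e_1,\dots,e_m$ be facet vectors of distinct directions, and put $B=\sum_i\{0,e_i\}$. A subset $v+B$ of $D$ is an *$m$-box*. A box that is a cell is a *cube*.

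Suppose $D$ contains such a box, and write $\xi_i=\xi_{e_i}$. Lemma 1(d) gives $\xi_i(e_j)=\delta_{ij}$. The set
$$K_B=\{v:v+B\subset D\}$$
consists of those $v$ for which $C_v$ contains every $-e_i$. So it is a subcell of dimension at most $k-m$. We write $K_e$ when $B=\{0,e\}$.

**Lemma 2.** *Let $A=v+B$ be a box in $D$, and put $\pi(x)=x-\sum\xi_i(x)e_i$. If $\pi(x)\in C_A$, then $x\in C_u$ for every $u\in A$ such that $\xi_i(u)\xi_i(x)\ge0$ for all $i$. Thus the cones of $A$ cover the cylinder $C_A+\operatorname{span}B$.*

*Proof.* By Lemma 1(d), each $\xi_i(x)e_i$ lies in $C_u$. ∎

**Axes.** Call $e$ an *axis* of $D$ if $D=K_e+\{0,e\}$. By Lemma 2, the fan of $D$ is then the product of a fan in $\ker\xi_e$ with the two half-lines of $\mathbb Re$. So the subcells of $D$ are the sets $A$, $A+e$ and $A+\{0,e\}$, where $A$ is a subcell of $K_e$. The edges of direction $e$ form one branch, and $D$ is balanced if $K_e$ is.

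Conversely, *a branch containing no side of a triangle consists of edges parallel to an axis.* Indeed, its edges have a single direction $e$. Their cones lie in $\ker\xi_e$, and each $(k-2)$-face of one of these cones is shared with another. So they cover $\ker\xi_e$, and Lemma 2 shows that $e$ is an axis. In particular, a cell without triangles is a cube.

## 3. Cells containing large boxes

**Lemma 3.** *Let $k\ge4$, and suppose the $k$-cell $D$ contains a $(k-1)$-box $A$. If the proper subcells of $D$ are balanced, so is $D$. If $A$ is a cell, then $D=A\cup(w+B')$, where the box $B'$ is spanned by some of the directions of $A$.*

*Proof.* The image of $\pi$ is a line, so we regard $\pi(x)$ as a height. By Lemma 2, the cones of $A$ cover the hyperplane of height zero. Every other cone therefore lies on one side of it.

Let $w,w'\notin A$ lie on the same side. Since $w-w'\in C_w$ and $w'-w\in C_{w'}$, they have equal heights. Write $w-w'=\sum\alpha_ie_i$ in $W$. For $\alpha_i\ne0$, Lemma 1(b,d) gives
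$$\xi_i(w)=-\xi_i(w')=\tfrac12\operatorname{sign}\alpha_i .$$
So the vertices on that side form a box $w+B'$, spanned by those $e_i$ with $|\xi_i(w)|=\frac12$.

If only one side is occupied, then $C_A$ is a ray and $A$ is a cell. If both are occupied, Lemma 2 gives $C_A=0$, so $A$ is not a cell. Lemma 1(c), applied to opposite corners of $A$, then gives $D=-D$ and $A=-A$.

If $B'\ne\{0\}$, then $D$ has an axis and is balanced. Otherwise $D=A\cup\{w\}$ or $D=A\cup\{\pm w\}$, with $|\xi_i(w)|<\frac12$ for all $i$. By Lemma 1(c), every proper face of the box $A$ is a cell. A facet $A'$ of the box lies in two $(k-1)$-subcells, and these must be among $A$, $A'\cup\{w\}$ and $A'\cup\{-w\}$. So $D$ is combinatorially a pyramid or a bipyramid over $A$.

The boundary of a cross-section of $C_w$ is a simply connected sphere, and 3-cells are balanced. Hence the edges at $w$ can be weighted consistently. The triangles at $w$ then determine weights on the edges of $A$. Parallel edges receive equal weights, because square pyramids are balanced. In the bipyramid, transport the weights to $-w$ by symmetry. ∎

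**Lemma 4.** *Let $k\ge4$. Suppose $D$ contains a $(k-2)$-cube but no $(k-1)$-box. Then $D$ is not centrally symmetric. For each $(k-3)$-box $v+B$ in $D$, the cell $K_B$ is a simplex of dimension at most 3. Moreover, with $b=\sum e_i$:*

(a) *Let $T=\{v_1,v_2,v_3\}$ be a triangle of $K_B$. Either $T+B$ is a cell, or $D\setminus(T+B)$ splits into two nonempty classes such that any two vertices from different classes lie together in one of the three cells $[v_i,v_j+b]$, $i<j$.*

(b) *If $K_B$ is a tetrahedron, then $D=K_B+B$.*

*Proof.* If $D=-D$, the negative of the given cube is a translate of it. This translate is different from the cube by Lemma 1(c). The corresponding cell $K$ then contains an edge, which produces a $(k-1)$-box. Similarly, $K_B$ contains no 2-box. By Delone's list it is a simplex, since an octahedron contains a 2-box.

(a) Let $W_T$ be the common kernel of the functionals of the sides of $T$. Then $W_T=\operatorname{span}B\oplus\ell$, where $\ell$ is a line on which all $\xi_i$ vanish.

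The point $m_{ij}=v_i+v_j+b$ lies in every tile of $\{v_i,v_j\}+B$. It is not in $W_T$. For example, $\xi_{v_3-v_1}(m_{12})=0$ would give $v_1+v_2-v_3\in D$, contrary to $[v_1,v_2]=\{v_1,v_2\}$. So the $m_{ij}$ generate the three rays of the fan of $T$ in the plane $W/W_T$.

Let $Z$ be the union of the three sets
$$\operatorname{cone}(m_{ij},m_{il})+\operatorname{span}B,\qquad\{i,j,l\}=\{1,2,3\}.$$
It projects bijectively onto $W/\ell$. So it has two sides, each containing half of $\ell$. By Lemma 2, the cones of $T+B$ cover $Z$. Each remaining cone lies on one side, and this defines the two classes.

If one class is empty, the corresponding half of $\ell$ lies only in cones of $T+B$. By Lemma 1(d) it lies in all of them, so $T+B$ is a cell.

Otherwise take $w,w'$ from different classes. Then $w+w'\in C_w\cap C_{w'}\subset Z$, say
$$w+w'=\alpha m_{12}+\beta m_{13}+\sum\tau_ie_i,\qquad\alpha,\beta\ge0.$$
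The points $m_{12}$, $m_{13}$ and $(\operatorname{sign}\tau_i)e_i$ lie in a single tile of $v_1+B$, so Lemma 1(b) applies. If $\alpha>0$, it gives $w,w'\in[v_1,v_2+b]$. The case $\beta>0$ is the same.

Suppose $\alpha=\beta=0$. Then $\xi_i(w)=\xi_i(w')=\frac12\operatorname{sign}\tau_i$ whenever $\tau_i\ne0$. So $w''=w'-\sum\tau_ie_i$ lies in $D$, and $w+w''=0$ in $W$. This is impossible, since $D$ is not symmetric.

(b) Let $T$ be a triangle of $K_B$ and $v_4$ the fourth vertex. If $v_4\in[v_i,v_j+b]$, then Lemma 1(c,d) gives $v_i+v_j-v_4\in D$, which is false. So by (a), $T+B$ is a cell for all four triangles $T$.

The four corresponding rays lie in $N=\bigcap\ker\xi_i$. Under $N\cong W/\operatorname{span}B$ they are the rays of the fan of $K_B$. Hence the cones $C_{v+B}$, $v\in K_B$, cover $N$. Now apply Lemma 2. ∎

## 4. Parallelograms in a 4-cell

An *even cover* is a set of parallelograms that contains each vertex an even number of times, possibly zero. The three parallelograms of a prism form one. Closed systems of parallelograms, including the system of five in Step 4 below, were studied by Ordine [Ord].

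**Lemma 5.** *Let $D$ be a 4-cell with no axis and no 3-box.*

(a) *Every even cover in $D$ is a sum modulo 2 of the covers given by prisms of $D$.*

(b) *If $D$ has no crossed prisms, it has at most one prism.*

*Proof.* We may assume that $D$ has a parallelogram, so Lemma 4 applies. Each $K_e$ is then a simplex with at most three vertices. Since there is no 3-box, no two parallelograms of $D$ are translates.

**Step 1: a common direction.** Suppose two parallelograms share the direction $e$. Then $T=K_e$ is a triangle.

Suppose $T+\{0,e\}$ is not a prism. Two of the three cells in Lemma 4(a) are our parallelograms, so all remaining vertices of $D$ lie in the third. That cell is proper and symmetric, has at least six vertices, and is not a cube. It is therefore an octahedron, and $D$ consists of $T+\{0,e\}$ and two opposite vertices $w,w'$ of it.

No parallelogram contains both $w$ and $w'$, because $[w,w']$ is the octahedron. None contains exactly one, because $\xi_e=\pm\frac12$ at all other vertices but not at these two. So $D$ has just two parallelograms, and the lemma is trivial.

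We may thus assume that *two parallelograms with a common direction lie in a prism with that axis.*

**Step 2: no common direction.** Let $\Pi,\Pi'$ have no common direction, and let $L,L'\subset W$ be the planes spanned by their sides. We claim that $L\cap L'=0$. Otherwise, after changing signs and order, their sides satisfy
$$z=\alpha e+\beta f=\alpha'e'+\beta'f',\qquad\alpha,\alpha'>0,\quad\beta,\beta'\ge0.$$
By Lemma 1(b,d), if $\beta>0$ then $z$ lies in exactly one cone, that of a vertex of $\Pi$. If $\beta=0$, it lies in at least two. So $\beta$ and $\beta'$ are both positive or both zero.

If both are positive, the cones containing $\pm z$ give a common diagonal, so $\Pi=\Pi'$. If both are zero, then $|\xi_e(e')|\le1$ and $|\xi_{e'}(e)|\le1$ force $e=e'$ in $W$. Since $D$ injects into $W$, the directions coincide. This proves the claim.

Hence $W\cong W/L\times W/L'$. The cylinders $C_\Pi+L$ and $C_{\Pi'}+L'$ therefore have common interior points. By Lemma 2, $\Pi$ and $\Pi'$ share a vertex $v$. They share only one, since two would give a common side or a common diagonal.

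Let $x,y$ be the side vectors of $\Pi'$ issuing from $v$. For $s\in\operatorname{relint}C_\Pi$, take $q\in L'$ with $q\equiv s\pmod L$. Then $q$ is interior to the cylinder of $\Pi$, so it lies in no cone of $\Pi'$ other than $C_v$. Lemma 2 for $\Pi'$ now gives
$$-s\equiv\alpha x+\beta y\pmod L\qquad\text{with }\alpha,\beta>0.\tag{1}$$

**Step 3: no triangle of sides.** Suppose $\Pi_1,\Pi_2,\Pi_3$ pairwise have no common direction, and that one side of each forms a closed triangle $z_1+z_2+z_3=0$. Let $y_i$ be the other side vector of $\Pi_i$, pointing away from the side $z_i$.

The images $\bar y_i$ in the plane $W/\operatorname{span}(z_1,z_2)$ are pairwise independent. So they satisfy a relation $\sum\lambda_i\bar y_i=0$, unique up to scale. Apply (1) to $(\Pi_1,\Pi_2)$ and to $(\Pi_1,\Pi_3)$ with the same $s$. This gives $\beta\bar y_2-\beta'\bar y_3\in\mathbb R\bar y_1$ with $\beta,\beta'>0$, so $\lambda_2\lambda_3<0$. By symmetry, every two of the three numbers $\lambda_i$ have opposite signs. This is impossible.

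**Step 4: proof of (a).** If two members of an even cover share a direction, adding their prism makes the cover smaller. So it suffices to exclude a nonempty even cover whose $r$ members pairwise have no common direction. By Step 2, any two of them share exactly one vertex.

Every covered vertex has degree 2 or 4. Indeed, some member misses it, and the members through it meet that member in distinct vertices. If a member has $j$ vertices of degree 4, then $r=5+2j$. So $j$ is the same for all members, and there are $(5+2j)j/4$ vertices of degree 4. This forces $j=0$ or $j=4$.

If $j=4$, there are 13 vertices, and the four members through any one of them partition the other twelve. In lattice coordinates, the vertex sum of a parallelogram lies in $2\Lambda$. So the sum of any twelve vertices lies in $2\Lambda$. All thirteen are then congruent modulo $2\Lambda$, a contradiction.

If $j=0$, the members are $\Pi_1,\dots,\Pi_5$, and their intersections are ten distinct vertices $v_{il}$. Each $\Pi_i$ gives a relation $\sum_la_{il}v_{il}=0$, with coefficients $+1$ on one diagonal and $-1$ on the other.

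Call the pair $il$ *bad* if $a_{il}=a_{li}$. Multiply the five relations by signs so as to minimize the number of bad pairs. Then at most half the pairs in any cut of the complete graph on five points are bad. In particular, the graph of bad pairs has maximum degree at most 2. Adding the relations gives
$$\sum_{\text{bad}}a_{il}v_{il}=0,\qquad\sum_{\text{bad}}a_{il}=0.$$
So the number of bad pairs is 0, 2 or 4.

- If it is 0, orient $i\to l$ when $a_{il}=1$. This tournament has all out-degrees 2, so it contains a directed triangle. That is a triangle of sides, contrary to Step 3.
- If it is 2, two of the vertices coincide.
- If it is 4, the bad graph is not bipartite, since it would then occupy four of the six pairs in a cut. So it contains a triangle. Two of the triangle's coefficients agree, giving, say, $v_{12}+v_{13}=v_{23}+v_{45}$. Then $v_{23}\in[v_{12},v_{13}]\subset\Pi_1$, which is false.

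**Step 5: proof of (b).** A prism with axis $e$ equals $K_e+\{0,e\}$. So two distinct prisms have different axes $e,e'$. Since they are not crossed, $e'$ is not a direction of $K_e$, and $e$ is not a direction of $K_{e'}$.

Take a parallelogram of the second prism, with directions $e',f$. By parity, it cannot meet each of the three parallelograms of the first prism in exactly one vertex. By Step 2, $f$ is therefore a direction of $K_e$. By Step 1, the parallelograms with directions $(f,e)$ and $(f,e')$ lie in a prism with axis $f$. This prism crosses the first one, a contradiction. ∎

## 5. Gluing, and the proof of Theorem B

Let $X$ be one of the following $n$-dimensional complexes:

- the unit sphere of $W$, subdivided by the fan of a $k$-cell $D$, with $n=k-1$ (the *local case*);
- the tiling of $\mathbb R^d$, with $n=d$ (the *global case*).

A $j$-face $\sigma$ of $X$ corresponds to an $(n-j)$-cell $D_\sigma$.

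Suppose $D_o$ is balanced for every 0-face $o$, and choose potentials $\theta_o$. For a 1-face $\sigma$ oriented from $o$ to $o'$, and an edge $\varepsilon$ of $D_\sigma$, define the *jump*
$$c(\sigma,\varepsilon)=\theta_{o'}(\varepsilon)-\theta_o(\varepsilon).$$
It is constant on each branch of $D_\sigma$. If all jumps vanish, the $\theta_o$ glue to a potential, because each face of $X$ has a connected 1-skeleton.

For a 2-face $\varphi$ and an edge $\varepsilon$ of $D_\varphi$, the jumps telescope:
$$\sum_\sigma[\varphi:\sigma]\,c(\sigma,\varepsilon)=0,\tag{2}$$
where brackets denote incidence numbers.

Choose one edge $\varepsilon_\varphi$ in each $D_\varphi$. In a 3-face $\psi$, each 1-face $\sigma$ lies in exactly two 2-faces $\varphi,\varphi'$. Summing (2) over the boundary of $\psi$ gives
$$\sum_{\sigma\subset\psi}\pm\bigl(c(\sigma,\varepsilon_\varphi)-c(\sigma,\varepsilon_{\varphi'})\bigr)=0,\tag{3}$$
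with signs that do not depend on the potentials.

**Proof of Theorem B.** Let $D$ be a 4-cell. By §2 and Lemma 3, we may assume that it has no axis and no 3-box. Here $D_\varphi$ is an edge and $D_\psi$ is a vertex.

For a parallelogram $\Pi=D_\sigma$, let $\gamma(\Pi)$ be the difference between the jumps in its two directions. Triangles contribute nothing to (3). So (3) reads $R\gamma=0$, where the integer matrix $R$ is congruent modulo 2 to the vertex–parallelogram incidence matrix.

If $D_o$ is a prism, we may add 1 to $\theta_o$ on its axis edges. This changes $\gamma$ by a vector with entries $\pm1$ at its three parallelograms and 0 elsewhere. These vectors lie in $\ker R$. By Lemma 5(a), they span the kernel of $R$ modulo 2. Ranks over $\mathbb R$ are at least ranks modulo 2, so they also span the real kernel. We can therefore arrange that $\gamma=0$.

Each 1-face now has a single jump. By (2) these jumps form a cocycle on $S^3$, which is a coboundary. Adding suitable constants to the $\theta_o$ makes all jumps zero. ∎

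## 6. Proof of Theorem A

Assume there are no crossed prisms. The case $d\le3$ is classical, so let $d\ge4$.

If a cell $D$ contains a translate of a cube $A$, let $J_A(D)$ be the set of directions of $A$ that are not axes of $D$.

**Lemma 6.**

(a) *For fixed $A$, the sets $J_A(D)$ are totally ordered by inclusion.*

(b) *If $D$ is not a cube and $\dim D=\dim A+1$, then $J_A(D)\ne\emptyset$.*

(c) *In a cell that is not a cube, the edges not parallel to an axis form a single branch, called the* main branch.

*Proof.* (a) Suppose $e\in J_A(D)\setminus J_A(D')$ and $f\in J_A(D')\setminus J_A(D)$. Since $e$ is not an axis of $D$, some triangle of $D$ has a side of direction $e$. Since $f$ is an axis of $D$, this triangle lies in a prism with axis $f$. Similarly, $D'$ contains a prism with axis $e$ and a side of direction $f$. After a lattice translation, these prisms are crossed.

(b) Otherwise $D$ is the product of $A$ and an edge.

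(c) By §2, it suffices to show that all triangles lie in one branch. This is clear in dimension at most 3. It follows by induction if $D$ has an axis, and it is clear for the pyramid over a cube.

In all other cases, Lemma 3 shows that no maximal proper subcell of $D$ is a cube. Two adjacent maximal subcells meet in a cell that either contains a triangle or is a cube. In both cases their main branches share an edge; for a cube, use (a) and (b). The adjacency graph of the maximal subcells is connected, which proves (c). ∎

We prove by induction on dimension that every cell is balanced, and then that the tiling is balanced. By Theorem B, §2 and Lemma 3, in the local case we may assume that $k\ge5$ and that $D$ has no axis and no $(k-1)$-box.

**A reduction in the global case.** Suppose all cells are balanced and some cell $A\ni0$ is a $(d-1)$-cube. By Lemma 3, a $d$-cell containing it has the form $D=A\cup(w+B')$. This is the product of $B'$ with a pyramid $A'\cup\{w\}$ over a face $A'$ of $A$.

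The vertices of $A$ represent a subgroup of index 2 in $\Lambda/2\Lambda$, and $w$ lies in the other coset. So every facet vector $t$ is congruent to some $v+v'$ with $v,v'\in D$. The edge $\{0,t\}$ is then a translate of $[v,v']$. Hence the facet vectors are the $\pm e_i$ and the $\pm(w-v)$ with $v\in A'$.

Since $w,e_1,\dots,e_{d-1}$ are independent, every triangle is $\Gamma$-equivalent to a triangle $\{w,v,v+e_i\}$ of $D$. A scaling of $D$ gives equal weights to parallel edges, so it extends by translation to the tiling.

We may therefore assume, in the global case, that there is no $(d-1)$-cube.

**Set-up.** We now treat the two cases together. Note that $n\ge4$. Let $G=\Gamma$ in the global case. In the local case, let $G=\{\pm1\}$ if $D$ is symmetric, and let $G$ be trivial otherwise. Choose the potentials $\theta_o$ equivariantly, averaging over stabilizers.

If an invariant cochain is the coboundary of a function $f$, then $g\mapsto f\circ g-f$ is a homomorphism to $\mathbb R$. It vanishes for a group generated by involutions, so $f$ is invariant. This applies to $G$ and to the hyperplane stabilizers below.

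Choose $\varepsilon_\varphi$ to lie in the main branch of every $D_\sigma$ with $\sigma\subset\varphi$ that is not a cube. This is done as follows.

- If $D_\varphi$ contains a triangle, take a side of that triangle.
- If $D_\varphi=A$ is a cube, take a direction common to all the nonempty sets $J_A(\cdot)$, as Lemma 6 permits. Use the same direction for all translates of $A$.

Call a 1-face $\sigma$ *discordant* if $c(\sigma,\varepsilon_\varphi)$ depends on the choice of $\varphi\supset\sigma$. In that case $D_\sigma$ is a cube.

**Step 1: removing discordant faces.** Suppose some $D_\sigma$ is a cube. Then we are in the local case, Lemma 4 applies, and $G$ is trivial. Choose the potentials to minimize the number of discordant faces, and suppose that one remains.

Two facets of its cube give different values. They are not opposite, so they meet in a $(k-4)$-cube $v_0+B$. Put $K=K_B$. For each parallelogram $\Pi$ of $K$ such that $\Pi+B$ is a cell, let $\gamma(\Pi)$ be the difference between the values given by the two kinds of facets $(\text{side of }\Pi)+B$. Then $\gamma\ne0$. Equation (3), with $D_\psi=v+B$, gives
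$$\sum_{\Pi\ni v}\pm\gamma(\Pi)=0\qquad(v\in K).$$
Integer vectors that are dependent over $\mathbb R$ are dependent modulo 2. So the support of $\gamma$ contains a nonempty even cover.

The cell $K$ has dimension at most 4 and contains no 3-box. If $\dim K\le3$, it must be a prism. If $\dim K=4$, it has no axis, since otherwise Lemma 4(b) would give $D$ an axis; so Lemma 5 applies. In both cases the cover consists of the three parallelograms of a prism $T+\{0,g\}$.

Put $B'=B+\{0,g\}$. The three boxes $(\text{side of }T)+B'$ are cubes belonging to discordant faces. Since they are cells, the second alternative of Lemma 4(a) is impossible. So $T+B'=D_o$ for some 0-face $o$, and these three are its only cubical facets.

Take one of the three cubes, and let $t$ be the direction of its side of $T$. Each of its facets containing the direction $t$ lies in a cell $T+(\text{facet of }B')$. All other directions of that facet are axes of this cell, so the facet's chosen direction is $t$. The remaining two facets are translates of $B'$, and their chosen direction $h$ is an axis of $D_o$.

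Add a constant to $\theta_o$ on the edges of direction $h$, so that the jumps in directions $t$ and $h$ agree on our cube. Its 1-face is no longer discordant. The only other cubes affected were already discordant. This contradicts minimality.

**Step 2: removing the main jumps.** Each 1-face now has a value $c_0(\sigma)=c(\sigma,\varepsilon_\varphi)$ independent of $\varphi$. By (2), $c_0$ is a cocycle. Since $X$ is simply connected, $c_0$ is the coboundary of a $G$-invariant function. Subtract its value at $o$ from all of $\theta_o$. The potentials remain equivariant, and now
$$c(\sigma,\varepsilon)=0\quad\text{unless $\varepsilon$ is parallel to an axis of }D_\sigma.\tag{4}$$

**Step 3: removing the axis jumps.** Fix an edge direction $e$.

- In the local case, let $N$ be the great sphere $\xi_e=0$. Call $v$ *inner* if $|\xi_e(v)|=\frac12$.
- In the global case, let $N$ be the hyperplane $\xi_e=\frac12$. Call $v$ *inner* if $\xi_e(v)\in\mathbb Z$.

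Call the other vertices *outer*. In the local case, "tile" below means the cone $C_v$, and we intersect with the unit sphere where needed.

Subdivide $N$ by the faces of $X$, and let $M\subset N$ be the subcomplex covered by outer tiles. An inner tile meets $N$ only in a facet of direction $e$. So the faces of $N$ not contained in $M$ are exactly the faces $\sigma\subset N$ of $X$ for which $e$ is an axis of $D_\sigma$.

*Claim. A locally constant function $f$ on $M$ that is invariant under the stabilizer of $N$ in $G$ is constant.*

Let $\pi$ be the projection along $e$ onto the hyperplane of $N$. If $\pi(x)$ lies in an inner tile, so does $x$. Locally this is Lemma 2. Globally, $P$ contains the facets $F=P\cap N$ and $F-e$, so the tiles $P+\mathbb Ze$ cover $F+\mathbb Re$.

It follows that $\pi$ maps the interior of each outer tile, and hence the whole tile, into $M$. So $M$ is the union of these convex images. Let $f(w)$ be the value of $f$ on the image of the outer tile $w$.

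In the local case, the images of $C_w$ and $C_{w'}$ both contain $\pi(w+w')$. So $f(w)=f(w')$ unless $w+w'=\tau e$ in $W$. If $\tau\ne0$, Lemma 1(b,d) would make $w$ inner. If $\tau=0$, then $D$ is symmetric and $w'=-w$, so $f(w)=f(w')$ by invariance.

In the global case, the inner vertices form a subgroup $L=\mathbb Ze\oplus(\Lambda\cap\ker\xi_e)$. By invariance, $f(w)$ is an even function on $(\Lambda/L)\setminus\{0\}$. It takes equal values on nonzero classes that differ by a facet vector, since adjacent tiles meet.

Facet vectors generate $\Lambda/L$. A shortest word joins each nonzero class to a nonzero generator without passing through 0. For nonzero generators $t,t'$, either $t'=-t$ or $f(t)=f(t+t')=f(t')$. So $f$ is constant, and the claim is proved.

Define a cochain $a$ on the 1-faces of $N$. On $M$ it is zero, and elsewhere it is the jump in direction $e$. By (2) and (4), $a$ is a cocycle. Since $N$ is simply connected, $a$ is the coboundary of an invariant function $f$. By the claim, we may take $f=0$ on $M$.

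For each 0-face $o\in N\setminus M$, subtract $f(o)$ from $\theta_o$ on the edges of direction $e$. These edges form a branch of $D_o$, so $\theta_o$ remains a potential. In the global case, do the same in every lattice translate of $N$.

All jumps in direction $e$ now vanish, and no other jump has changed. Doing this for each direction makes every jump zero. This completes the induction. The tiling is balanced, so $P$ is Voronoi. ∎

## 7. Proof of Theorem C

### No pyramids

For a facet vector $e$, let $F=P\cap(P+e)$. Let $L_e$ be the lattice generated by the vectors $f$ for which $\{0,e,f,e+f\}$ is a cell, and let $U_e\subset\ker\xi_e$ be its span.

The set $\Sigma=F+L_e$ lies in a hyperplane and is connected through ridges. Its boundary consists of ridges dual to triangles. A corner of $\Sigma$ along a $(d-3)$-face corresponds to a maximal chain of edges of direction $e$, linked by parallelograms, in a 3-cell. In the absence of pyramids, Delone's list leaves three possibilities:

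- a single edge, with angle less than $\pi$;
- corresponding sides of the two triangles of a prism, with angle $\pi$;
- the edges parallel to an axis, with angle $2\pi$.

So $\Sigma$ has no reflex boundary corner, and it follows that $\Sigma$ is convex. To see this, take generic segments $[x,y]$ and $[y,z]$ in its interior, and move $y'$ from $y$ to $z$. If $[x,y']$ ever met the boundary, then at the first such moment the contact point nearest $x$ would be a reflex corner. Thus every generic polygonal path in the interior can be straightened.

Being closed, convex and $L_e$-invariant, $\Sigma$ is invariant under translation by $U_e$.

Let $R$ be the ridge dual to a triangle $\{0,e,t\}$. The facet of $\Sigma$ containing $R$ is tiled by ridges. Two adjacent ones meet at an angle $\pi$, so they differ by the axis of a prism, which lies in $L_t$. Hence $R+U_e\subset R+L_t$, and so $U_e\subset U_t$. By symmetry, $U_e=U_t$.

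Ordine's reducibility criterion [OM] says that if $P$ is not a direct product, then any two directions are joined by a chain of triangles. In that case all the $U_e$ coincide. They lie in the kernel of every $\xi_e$, so they are zero, and there are no parallelograms.

Thus a parallelohedron without pyramids is a product of parallelohedra without parallelograms. Each factor is Voronoi by [Zhi], and so is the product.

Finally, the tile at the apex of a pyramid has a face of codimension 3 lying in four facets. So a simple $P$ has no pyramids. ∎

### Unconditional parallelohedra

We use the theorem of Dress and Wenzel [DW, Wen] that the inner Tutte group of a binary matroid is a torsion group. Applied to homomorphisms into $\mathbb R_{>0}$, in the circuit presentation of that group, it says the following.

> Give each circuit $c$ of a binary matroid positive weights $w^c_a$, $a\in c$. Suppose that
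> $$w^{c_1}_{a_2}w^{c_2}_{a_3}w^{c_3}_{a_1}=w^{c_1}_{a_3}w^{c_2}_{a_1}w^{c_3}_{a_2}\tag{5}$$
> whenever $c_1,c_2,c_3$ are three circuits in a set of nullity 2, and each $a_i$ lies in the two circuits other than $c_i$. Then there are positive numbers $q_a$ such that each $w^c$ is proportional to $q|_c$.

Let $P$ be unconditional. Then $\Lambda$ is also invariant under sign changes. Scale the basis $b_1,\dots,b_d$ so that $\Lambda\cap\mathbb Rb_i=2\mathbb Zb_i$. Then $2\mathbb Z^d\subset\Lambda\subset\mathbb Z^d$. Since $P$ contains its projection to each coordinate axis and $b_i\notin\operatorname{int}P$, we have $P\subset[-1,1]^d$.

For a facet vector $t$, the point $t/2$ is relatively interior to its facet. So either $t=\pm2b_i$ or $t\in\{0,\pm1\}^d$. By reflection symmetry, the coefficients of $\xi_t$ have the same signs and support as $t$.

It follows that $p=(\frac12,\dots,\frac12)$ lies in $P$. The centres of the tiles containing $p$ form the binary linear code $\mathcal C=\Lambda\cap\{0,1\}^d$. By Lemma 1(c), $[0,c]$ consists of the codewords contained in $c$. So the facet vectors in $\mathcal C$ are the minimal nonzero codewords, which are the circuits of a binary matroid. Let $w^c$ be the coefficient vector of $\xi_c$.

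For a set $S$ of coordinates, lower the coordinates of $p$ outside $S$ slightly. The new point remains in $P+g$ for each codeword $g\subset S$. Any other codeword contains a circuit leaving $S$, and the corresponding facet inequality fails. So the codewords contained in $S$ form a cell.

In the situation of (5), this cell is $\{0,c_1,c_2,c_3\}$, which is a tetrahedron. Its triangle $\{0,c_1,c_2\}$ gives
$$s_1\xi_{c_1}+s_3\xi_{c_2-c_1}-s_2\xi_{c_2}=0,\qquad s_i>0.$$
Reading off the coordinates $a_1,a_2,a_3$ yields (5).

Hence there is a positive diagonal form $Q=\operatorname{diag}(q_a)$ such that every $\xi_t$ is a positive multiple of $Q(t,\cdot)$. Each facet of $P$ therefore lies on the $Q$-bisector of $0$ and $t$. So $P$ contains the $Q$-Voronoi cell of $\Lambda$, and the two are equal because they have the same volume. ∎

## 8. What remains

We have not proved the full conjecture. By Theorems A and C and [Gar], a counterexample must have $d\ge6$, and its tiling must contain both a pyramid and a pair of crossed prisms. By Theorem B, no star of codimension at most four can detect it. With crossed prisms Lemma 6 fails, and the edges $\varepsilon_\varphi$ of §6 need not exist. The first local case left open is a 5-cell containing two crossed prisms.
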